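\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\sep}{\operatorname{sep}}

\begin{document}

\title[Ambient Lipschitz Geometry of Complex Surfaces]
{Ambient Lipschitz Geometry of Complex Surfaces Is Not Determined by
Outer Geometry and Embedded Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complex surface germs in $\C^3$, with isolated
singularities, which are bi-Lipschitz equivalent for the outer metric
and have the same embedded topology, but are not related by any
bi-Lipschitz homeomorphism of $(\C^3,0)$. This gives a negative answer
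to the complex case of a question of Fernandes and Jelonek. There are
arbitrarily large collections of such germs, and their members can be
chosen Galois conjugate. The obstruction comes from the braiding of
mutually tangent sheets of the surface. We also give a pair of
multiplicity six.
\end{abstract}

\maketitle

\section{Introduction}

For germs of complex plane curves three classifications coincide: by
homeomorphisms of $(\C^2,0)$, by bi-Lipschitz homeomorphisms of
$(\C^2,0)$, and by homeomorphisms between the curves themselves which
are bi-Lipschitz for the Euclidean, or outer, metric. This is due to
Pham and Teissier \cite{PT}, Fernandes \cite{F}, and Neumann and Pichon
\cite{NP1}. For surfaces in $\C^3$ the classifications differ. The
embedded topology does not determine the outer geometry, nor even the
inner one \cite{BFN}, and the outer geometry does not determine the
embedded topology \cite{NP2}.

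It remains to see whether the two together are enough. If two germs are
outer bi-Lipschitz equivalent and have the same embedded topology, must
they be related by a bi-Lipschitz homeomorphism of the ambient space?

Birbrair and Gabrielov \cite{BG}, who attribute the question to
Fernandes and Jelonek, found counterexamples among real semialgebraic
surfaces. Their constructions cut and paste semialgebraic pieces, and do
not produce complex analytic sets. To our knowledge the complex case has
remained open. Besides the theorem on curves, there is positive evidence
from families. For a family of isolated surface singularities in $\C^3$,
constant outer geometry implies Zariski equisingularity, according to
\cite{NP3}, and this implies bi-Lipschitz triviality \cite{PP}.

We show that the answer is negative for isolated singularities of
complex surfaces in $\C^3$. More precisely, let
$\sigma_1,\dots,\sigma_n$ be distinct automorphisms of $\Qb$ which fix
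the roots of unity. We construct a germ $X$, defined over $\Qb$, whose
conjugates $X^{\sigma_1},\dots,X^{\sigma_n}$ have one outer type, one
embedded topological type, and $n$ different ambient Lipschitz types
(Theorem \ref{main}). So the outer geometry and the embedded topology
cannot be completed to an ambient classification by adding invariants
which are preserved by field automorphisms. No subanalyticity is
assumed of the homeomorphisms that we exclude. The tangent cones of all
our examples are planes, so Sampaio's theorem on tangent cones
\cite{Sa} does not distinguish them.

We start from a weighted homogeneous surface with weights $(a,1,1)$,
$a\geqslant2$, whose quotient by $\C^*$ is a nodal curve, and add a term
of high degree, as in \cite{I}, to make the singularity isolated. In
Section 3 we prove that the embedded topology is constant in
equisingular deformations of the curve, and that the outer geometry
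depends only on the curve as an abstract branched covering of $\PP^1$.
The second statement is an analogue of a result of \cite{NP2} on
superisolated singularities.

Over a general point at distance $\rho$ from the origin, the sheets of
the surface are at distance about $\rho^a$ from each other. Hence the
loops around them shrink faster than linearly. In Section 4 we show that
an ambient bi-Lipschitz map respects the monodromy of these loops. Fast
shrinking loops coming from unequal weights were used as Lipschitz
obstructions by Birbrair and Fernandes \cite{BF}; their loops lie in the
surface, while ours lie in its complement. We also use limits of
rescaled maps, as in \cite{Sa}. The invariant we obtain is a part of the
braid monodromy of the curve, which was used to distinguish Galois
conjugate plane curves in \cite{ACC}.

In Section 5 we encode a Belyi polynomial in this monodromy, and show
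that a base change of large degree makes the abstract coverings for its
conjugates equivalent. Section 6, which is independent of Section 5,
contains a pair of surfaces of multiplicity six.

\section{Definitions and Notations}

Let $X,X'$ be germs at $0$ of subsets of $\C^3$. They are \emph{outer
equivalent} if there is a homeomorphism $(X,0)\to(X',0)$ which is
bi-Lipschitz for the Euclidean distance. They are \emph{topologically
equivalent} if some homeomorphism of $(\C^3,0)$ takes $X$ to $X'$, and
\emph{ambient equivalent} if this homeomorphism can be chosen
bi-Lipschitz. For $\sigma\in\Gal(\Qb/\Q)$, a superscript $\sigma$ means
that $\sigma$ is applied to the coefficients of a polynomial or of an
equation.

Write the points of $\C^3$ as $(x,w)$, with $w=(y,z)\in\C^2$. Given an
integer $a\geqslant1$, let $\C^*$ act by
$$\lambda\cdot(x,w)=(\lambda^ax,\lambda w).$$
The action is free on $\Omega=\{w\neq0\}$. The quotient $T$ is the total
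space of the line bundle $\mathcal O(a)$, with projection
$\pi\colon T\to\PP^1$, and $\Omega$ is the fibre product of $T$ and
$\C^2-\{0\}$ over $\PP^1$. For a basis $w_0,w_1$ of $\C^2$, the formulas
\begin{equation}\label{chart}
x=r^a\xi,\qquad w=r(w_0+\eta w_1)
\end{equation}
define local coordinates $(\xi,\eta)$ on $T$ and $(\xi,\eta,r)$ on
$\Omega$. A function $u$ has \emph{weight} $m$ if
$u(\lambda\cdot p)=\lambda^mu(p)$.

A \emph{form of type} $(a,d)$ is a polynomial
$$f=x^d+f_1(w)x^{d-1}+\dots+f_d(w)$$
with $f_i$ homogeneous of degree $ia$. It defines a surface
$Z_f\subset\C^3$ and a compact curve $C_f\subset T$. We call $f$
\emph{nodal} if $C_f$ is reduced and all its singular points are nodes
whose two branches are transverse to the fibres of $\pi$. This is a
Zariski open condition. For a nodal $f$, let $\Sigma_f\subset\PP^1$ be
the finite set of points with fewer than $d$ preimages in $C_f$. Let
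$B_f\subset\C^2-\{0\}$ be the preimage of $\PP^1-\Sigma_f$. The part
$Z_f^\circ$ of $Z_f$ above $B_f$ is a $d$-sheeted covering of $B_f$.

Two nodal forms $f,f'$ of type $(a,d)$ have \emph{the same covering
type} if there are an orientation preserving homeomorphism $\psi$ of
$\PP^1$ and a homeomorphism $\widetilde\psi\colon C_f\to C_{f'}$ such
that $\pi\circ\widetilde\psi=\psi\circ\pi$.

\section{Perturbations of Nodal Forms}

In this section and the next one, all forms are nodal of type $(a,d)$,
with $a,d\geqslant2$, and we fix an integer
$$N\geqslant2a(d+2).$$
Put $k=N-ad$ and $\rho=|w|$. By homogeneity, above a compact subset of
$T$ and for $\rho\leqslant1$,
\begin{equation}\label{der}
d^ju=O(\rho^{m-ja})\quad\text{if $u$ is smooth of weight $m$,}
\end{equation}
where the derivatives are taken in $\C^3$.

A smooth function $g\colon\Omega\to\C$ of weight $N$ is \emph{admissible}
for $f$ if $|g|/\rho^N$ is bounded and $g$ does not vanish above the
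nodes of $C_f$. Consider the germ
$$X(f,g)=\{0\}\cup\{p\in\Omega \ : \ f(p)+g(p)=0\}.$$
It lies in a horn $|x|\leqslant R\rho^a$. In the coordinates
\eqref{chart} its equation is $f(\xi,\eta)+r^kg(\xi,\eta)=0$, and the
solutions approach $C_f$ as $r\to0$. Near a smooth point of $C_f$ the
differential of this equation in $(\xi,\eta)$ is onto. Near a node its
derivative in $r$ is not zero. Hence $X(f,g)-\{0\}$ is smooth. In
particular, if $\ell(w)$ is a linear form without zeros in $\Sigma_f$,
then $X(f,\ell^N)=\{f+\ell^N=0\}$ is a complex algebraic surface with an
isolated singularity at $0$. Its initial form is $x^d$.

\begin{prop}\label{indep}
If $g_0$ and $g_1$ are admissible for $f$, then $X(f,g_0)$ and
$X(f,g_1)$ are ambient equivalent.
\end{prop}

\begin{proof}
Choose a smooth path $\lambda(\tau)$ from $0$ to $1$ in $\C$, avoiding
finitely many values, so that all $g_\tau=g_0+\lambda(\tau)(g_1-g_0)$
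are admissible. Call a time dependent vector field $v$ \emph{adapted} if
$\partial_\tau+v$ is tangent to the manifold $\{f+g_\tau=0\}$. We
construct an adapted field on $\Omega$, for small $\rho$, such that
\begin{equation}\label{bounds}
v=O(\rho^a),\qquad dv=O(1).
\end{equation}
Such a field extends by zero to the $x$-axis as a Lipschitz field, and
its flow gives the required equivalence.

\medskip
\noindent{\tt Near a node.} Take coordinates \eqref{chart} in which the
node lies above $\eta=0$. Its branches are graphs
$\xi=\alpha_\pm(\eta)$, and $\alpha_+-\alpha_-$ has a simple zero. After
an affine change of $\xi$, with coefficients holomorphic in $\eta$, the
branches are $\xi=\pm\eta$. For $|\xi|,|\eta|\leqslant2\epsilon$ the
equation $f+g_\tau=0$ becomes
$$\xi^2-\eta^2-r^ku_\tau(\xi,\eta)=0,$$
where $u_\tau$ is smooth and has no zeros. For $c\in\C$, let $E_c$ be
the real vector field with components $(c\xi,c\eta,0)$. Applying
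$\partial_\tau+E_c$ to the left hand side, we obtain, at the solutions,
$$r^k(2cu_\tau-E_cu_\tau-\partial_\tau u_\tau).$$
If $\epsilon$ is small, the $\R$-linear map $c\mapsto2cu_\tau-E_cu_\tau$
is invertible. So $E_c$ is adapted for a smooth function
$c=c(\xi,\eta,\tau)$.

Let $\chi_0$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. Put
$$\chi=\chi_0(|\xi|/\epsilon)\,\chi_0(|\eta|/|r|^{a-1}),$$
so that $d\chi=O(\rho^{-a})$. On the support of $\chi$ the field $E_c$
satisfies \eqref{bounds}. Indeed, its $x$-component has weight $a$. Its
$w$-component is $c\,r\eta\,w_1$, where $dc=O(\rho^{-a})$, and $r\eta$
is a linear function of $w$ which is $O(\rho^a)$ on this support.

\medskip
\noindent{\tt Away from the nodes.} Choose $R$ valid for all $g_\tau$,
and consider the part of the horn $|x|\leqslant2R\rho^a$ where none of
the functions $\chi$ equals $1$. There
$$|df|\geqslant{\rm const}\cdot\rho^A,\qquad A=a(d+1).$$
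In the chart of a node this holds because the gradient of $f$ in
$(\xi,\eta)$ has size $\rho^{ad}(|\xi|+|\eta|)$, and the coordinate
fields have bounded length. Outside these charts $df\neq0$, by Euler's
formula, and we use compactness and homogeneity.

Let $n=\overline{\nabla f}/|\nabla f|^2$. Then $df(n)=1$,
$n=O(\rho^{-A})$ and $dn=O(\rho^{-2A})$. The field $bn$ is adapted if
the complex function $b$ satisfies
$$b+dg_\tau(bn)=-\partial_\tau g_\tau.$$
Since $N\geqslant2A+2a$, estimate \eqref{der} shows that the $\R$-linear
operator $b\mapsto dg_\tau(bn)$ tends to $0$ with $\rho$ and has bounded
derivative. So there is a unique solution, with $b=O(\rho^N)$ and
$db=O(\rho^{N-a})$. Hence $bn$ satisfies \eqref{bounds}.

Finally, summing over the nodes, take
$$v=\sum\chi E_c+\Big(1-\sum\chi\Big)\,
\chi_0\Big(\frac{|x|}{R\rho^a}\Big)\,bn.$$
It is adapted. It satisfies \eqref{bounds} because all the cut-off
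functions have derivative $O(\rho^{-a})$.
\end{proof}

\noindent{\bf Remark.} The proposition lets us concentrate the
perturbation near the nodes. Let $W\subset T$ be a compact neighbourhood
of the nodes of $C_f$. Let $\Psi$ be a biholomorphic map of a
neighbourhood of $W$ into $T$ such that $\Psi^{-1}(C_{f'})=C_f$ there and
every node of $C_{f'}$ is the image of a node. Let $\Phi$ be a smooth
equivariant lift of $\Psi$ to $\Omega$. Then $f'\circ\Phi=ef$, where $e$
is smooth, has weight $0$ and has no zeros. Choose an admissible $g$
supported above the interior of $W$, and let $g'$ be
$(eg)\circ\Phi^{-1}$ extended by zero. Then $g'$ is admissible for $f'$,
and $\Phi$ maps the part of $X(f,g)$ above $W$ onto the part of
$X(f',g')$ above $\Psi(W)$. Elsewhere these germs coincide with $Z_f$
and $Z_{f'}$.

\begin{prop}\label{outer}
If $f$ and $f'$ have the same covering type, then $X(f,g)$ and
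$X(f',g')$ are outer equivalent for all admissible $g,g'$.
\end{prop}

\begin{proof}
An isotopy of $\psi$ relative to $\Sigma_f$ lifts to the curves. So we
may suppose that $\psi$ is a diffeomorphism, holomorphic near
$\Sigma_f$. Then $\widetilde\psi$ takes nodes to nodes and is a
diffeomorphism between the smooth parts. Near a node it takes the
branches $\xi=\alpha_\pm(\eta)$ to branches $\xi=\alpha'_\pm(\eta)$, and
it extends to the biholomorphic map
$$\Psi(\xi,\eta)=\Big(\alpha'_-(\psi(\eta))+
\frac{(\alpha'_+-\alpha'_-)(\psi(\eta))}{(\alpha_+-\alpha_-)(\eta)}
\,(\xi-\alpha_-(\eta)),\ \psi(\eta)\Big).$$
For small $W$ we obtain a bijection $C_f\cup W\to C_{f'}\cup\Psi(W)$
which covers $\psi$.

Since $\psi$ has degree one, it lifts to a $\C^*$-equivariant
diffeomorphism $\varphi$ of $\C^2-\{0\}$. Hence our bijection lifts to
an equivariant map
$$\Phi(x,w)=(u(x,w),\varphi(w)),$$
defined above $C_f\cup W$. Using a partition of unity on $T$, extend $u$
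to a smooth function of weight $a$ on $\Omega$, supported above a
compact set. By \eqref{der}, its derivative is bounded for
$0<\rho\leqslant1$, so it is Lipschitz there. The map $\varphi$ is
Lipschitz because it is homogeneous of degree one. Thus $\Phi$ is
Lipschitz near $0$, and the same argument applies to $\Phi^{-1}$. For
$g,g'$ as in the remark, $\Phi$ takes $X(f,g)$ to $X(f',g')$. The general
case follows from Proposition \ref{indep}.
\end{proof}

\begin{prop}\label{top}
Suppose that $f$ and $f'$ are joined by a smooth path $f_\tau$ of nodal
forms with a constant number of nodes. Then $X(f,g)$ and $X(f',g')$ are
topologically equivalent for all admissible $g,g'$.
\end{prop}

\begin{proof}
Near a node of $C_{f_{\tau_0}}$, and for $\tau$ close to $\tau_0$, the
function $f_\tau(\xi,\eta)$ has exactly one critical point. Since the
number of nodes is constant, this point stays on $C_{f_\tau}$. The Morse
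lemma with parameters gives, near the moving nodes, a field
$\partial_\tau+v$ tangent to $\bigcup C_{f_\tau}\times\{\tau\}$, with $v$
holomorphic for each $\tau$. Elsewhere this union is a manifold on which
$\tau$ is a submersion. So a partition of unity gives a compactly
supported isotopy of $T$ which takes $C_f$ to $C_{f'}$ and is
holomorphic near the nodes.

Lift the isotopy to $\Omega$ by a connection on the principal bundle
$\Omega\to T$. Its final map $\Phi$ is equivariant and is the identity
outside a horn $|x|\leqslant R\rho^a$. Hence it extends, by the identity
on the $x$-axis, to a homeomorphism of $\C^3$. We conclude by the remark
and Proposition \ref{indep}.
\end{proof}

\section{Fast Braids}

Let $Y$ be a union of connected components of $Z_f^\circ$, and let
$Y_w\subset\C$ be its fibre above $w\in B_f$. Then $(\C\times B_f)-Y$ is
a bundle over $B_f$. We denote by $\mathcal N(Y)$ the kernel of its
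monodromy
$$\pi_1(B_f,w)\longrightarrow{\rm Out}\big(\pi_1(\C-Y_w)\big).$$

\begin{teor}\label{braids}
Suppose that $X=X(f,\ell^N)$ and $X'=X(f',{\ell'}^N)$ are ambient
equivalent. Then there are a homeomorphism $h$ of $(\C^2,0)$, defined on
all of $\C^2$, and a homeomorphism
$\widetilde h\colon Z_f^\circ\to Z_{f'}^\circ$ such that:
\begin{enumerate}
\item $h(B_f)=B_{f'}$ and $\widetilde h$ covers $h$;
\item $h_*\mathcal N(Y)=\mathcal N(\widetilde h(Y))$ for every union $Y$
of components of $Z_f^\circ$.
\end{enumerate}
\end{teor}

\begin{proof}
Let $H$ be an ambient equivalence, with bi-Lipschitz constant $\Lambda$
for the norm $\max(|x|,|w|)$. For small $s>0$ put
$$H_s(p)=s^{-1}\cdot H(s\cdot p),\qquad X_s=\{f+s^k\ell^N=0\},$$
and define $X'_s$ likewise. Write $H_s=(u_s,h_s)$ and
$H_s^{-1}=(u'_s,h'_s)$. On any given compact set, and for small $s$,
these maps are defined, they take $X_s$ to $X'_s$ and back, and they are
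$\Lambda$-Lipschitz for the norm
$$\|(x,w)\|_s=\max(|x|,s^{1-a}|w|).$$

\medskip
\noindent{\tt Step 1.} We have
$$|h_s(x,w)-h_s(\tilde x,\tilde w)|\leqslant
\Lambda\max(s^{a-1}|x-\tilde x|,|w-\tilde w|).$$
So, along a sequence $s\to0$, the maps $h_s$ and $h'_s$ converge locally
uniformly to Lipschitz maps $h(w)$ and $h'(w)$ which do not depend on
$x$. From now on $s$ belongs to this sequence.

Given $w$, choose $(x_s,w)\in X_s$. These points are bounded. So are
their images, which lie in $X'_s$ above points tending to $h(w)$.
Applying $h'_s$ to the images gives $h'(h(w))=w$. By symmetry, $h$ is a
homeomorphism with inverse $h'$. Moreover,
$|u_s(x,w)-u_s(x_s,w)|\leqslant\Lambda|x-x_s|$, so the functions $u_s$
are uniformly bounded on compact sets. The same holds for $u'_s$.

\medskip
\noindent{\tt Step 2.} Let $\sep_f(w)$ be the least distance between two
of the $d$ roots of $f(\cdot,w)$. This function is continuous on $\C^2$,
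and it is positive exactly on $B_f$.

Let $w\in B_f\cap h^{-1}(B_{f'})$. Choose closed balls $D\subset B_f$
and $D'\subset B_{f'}$, centred at $w$ and $h(w)$, with $h(D)$ in the
interior of $D'$. For small $s$, the part of $X_s$ above $D$ consists of
$d$ disjoint graphs, which converge to the sheets of $Z_f$. The same is
true of $X'_s$ above $D'$. Each graph above $D$ is connected, so $H_s$
maps it into one graph above $D'$.

The $d$ points of $X'_s$ above $h(w)$ lie on different graphs, and their
preimages lie above points tending to $w$. Hence the correspondence
between the graphs is bijective, and the $x$-coordinates of these
preimages differ by at least $\sep_f(w)-o(1)$. It follows that
$$\sep_f(w)\leqslant\Lambda\sep_{f'}(h(w)).$$
The set $B_f\cap h^{-1}(B_{f'})$ is dense, so this inequality holds
everywhere. Thus $h(B_f)\subset B_{f'}$, and by symmetry
$h(B_f)=B_{f'}$.

\medskip
\noindent{\tt Step 3.} Choose compact deformation retracts $K$ and $K_1$
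of $B_f$, with $K$ in the interior of $K_1$. Cover $K_1$ by finitely
many balls as in Step 2. For small $s$ the bijections between sheets
agree on overlaps, since they are all induced by $H_s$. They define an
isomorphism of the coverings above $K_1$ and $h(K_1)$, which extends to
an isomorphism $\widetilde h\colon Z_f^\circ\to Z_{f'}^\circ$ over $h$.
There are finitely many such isomorphisms, so we may suppose that
$\widetilde h$ does not depend on $s$. This proves (1).

Let $w\in K_1$ and $\widetilde h(x_0,w)=(x'_0,h(w))$. We claim that
\begin{equation}\label{far}
|u_s(x,w)-x'_0|\geqslant\Lambda^{-1}|x-x_0|-o(1),
\end{equation}
uniformly for $w\in K_1$ and bounded $x$. Let $q$ be the point of $X'_s$
above $h_s(x,w)$ whose first coordinate is $x'_0+o(1)$. By the definition
of $\widetilde h$, the first coordinate of $H_s^{-1}(q)$ is $x_0+o(1)$.
Since $q$ and $H_s(x,w)$ lie above the same point,
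$$|u_s(x,w)-x'_0|+o(1)=\|H_s(x,w)-q\|_s\geqslant
\Lambda^{-1}\|(x,w)-H_s^{-1}(q)\|_s,$$
and the claim follows. The symmetric inequality holds for $u'_s$.

\medskip
\noindent{\tt Step 4.} Put $Y'=\widetilde h(Y)$. For small $\epsilon$,
the bundle
$$E_\epsilon=\{(x,w) \ : \ w\in K,\ |x|\leqslant1/\epsilon,\
{\rm dist}(x,Y_w)\geqslant\epsilon\}$$
is a fibrewise deformation retract of $(\C\times K)-Y$. Define
$E'_\epsilon$ above $h(K)$ in the same way, and put
$$\Theta(x,w)=(u_s(x,w),h(w)),\qquad
\Theta'(x,w)=(u'_s(x,w),h^{-1}(w)).$$
By Step 1 and \eqref{far}, there are
$\epsilon>\epsilon'>\epsilon''>0$ such that, for small $s$, we have maps
of bundles
$$E_\epsilon\stackrel{\Theta}{\longrightarrow}E'_{\epsilon'}
\stackrel{\Theta'}{\longrightarrow}E_{\epsilon''}
\stackrel{\Theta}{\longrightarrow}(\C\times h(K))-Y'.$$
The formula
$$\Big(u'_s\big(u_s(x,w),\,(1-\tau)h(w)+\tau h_s(x,w)\big),\ w\Big),
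\qquad 0\leqslant\tau\leqslant1,$$
is a fibrewise homotopy from $\Theta'\circ\Theta$ to the inclusion of
$E_\epsilon$. By \eqref{far} and its symmetric version, the first
coordinate stays at distance at least $\Lambda^{-2}\epsilon-o(1)$ from
$Y_w$. So the homotopy avoids $Y$. In the same way,
$\Theta\circ\Theta'$ is fibrewise homotopic, outside $Y'$, to the
inclusion of $E'_{\epsilon'}$.

Therefore $\Theta'$ and $\Theta$ induce isomorphisms between the
fundamental groups of the fibres. A map of bundles with this property
conjugates their monodromies. This proves (2).
\end{proof}

We apply the theorem to nodal forms
\begin{equation}\label{marked}
f=P\cdot(x-A_1)(x-A_2)(x-A_3),
\end{equation}
where the $A_i(w)$ are homogeneous of degree $a$. Let $S=\C-\{0,1\}$ and
$$t=\frac{A_3-A_1}{A_2-A_1}\colon B_f\longrightarrow S.$$
The map $t_*$ on fundamental groups is onto. Indeed, since $f$ is nodal,
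$t$ is a rational function of degree $a$ on $\PP^1$ which is unramified
above $0,1,\infty$. It factors through the finite covering of $S$ defined
by the image of $t_*$. This covering is then unramified at the three
punctures, so it is trivial.

We say that $f$ \emph{comes from} a covering $\beta$ of $S$ if the
covering $\{P=0\}$ of $B_f$ is isomorphic to $t^*\beta$. Such a $\beta$
exists exactly when $\ker t_*$ acts trivially on the roots of $P$, and
then it is unique up to isomorphism.

\begin{cor}\label{belyi}
Let $f,f'$ be as in \eqref{marked}, with $P,P'$ irreducible of degree at
least $2$ in $x$. Suppose that $X(f,\ell^N)$ and $X(f',{\ell'}^N)$ are
ambient equivalent and that $f$ comes from $\beta$. Then $f'$ comes from
$\mu\circ\beta$, for some holomorphic or antiholomorphic automorphism
$\mu$ of $S$.
\end{cor}

\begin{proof}
The three graphs $x=A_i$ are the one-sheeted components of $Z_f^\circ$.
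So $\widetilde h$ takes their union $Y$ to the corresponding union for
$f'$. The complement of $Y$ is the pull-back by $t$ of the bundle over
$S$ whose fibre above $c$ is $\C-\{0,1,c\}$. The monodromy of the latter
bundle is injective: point pushing embeds $\pi_1(S)$ in the mapping
class group of the fibre, and that group embeds in the outer
automorphism group of $\pi_1$ of the fibre
\cite[Theorems 4.6 and 8.8]{FM}. Hence $\mathcal N(Y)=\ker t_*$, and
there is an isomorphism $\theta$ of $\pi_1(S)$ with
$t'_*h_*=\theta t_*$.

Since $h$ is a homeomorphism of $\C^2$, it takes a meridian of a line of
$\C^2-B_f$ to a meridian of a line of $\C^2-B_{f'}$, up to conjugation
and inversion. The nontrivial images of meridians under $t_*$ and $t'_*$
are the simple loops around the punctures of $S$. So $\theta$ permutes
the unoriented classes of these loops. By the Dehn--Nielsen--Baer theorem
\cite[Theorem 8.8]{FM}, $\theta$ is induced by a homeomorphism of $S$.
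Every homeomorphism of $S$ is isotopic to a holomorphic or
antiholomorphic automorphism $\mu$. Since $\widetilde h$ takes $\{P=0\}$
to $\{P'=0\}$, the result follows.
\end{proof}

\section{Main Results}

Let $\Q^{\rm ab}\subset\Qb\subset\C$ be the field generated by the roots
of unity.

\begin{teor}\label{main}
Let $\sigma_1,\dots,\sigma_n$ be distinct elements of
$\Gal(\Qb/\Q^{\rm ab})$. There is a surface $X\subset\C^3$, defined over
$\Qb$ and with an isolated singularity at $0$, such that the germs
$X^{\sigma_1},\dots,X^{\sigma_n}$ satisfy:
\begin{enumerate}
\item all of them are topologically equivalent;
\item all of them are outer equivalent;
\item no two of them are ambient equivalent.
\end{enumerate}
\end{teor}

\noindent{\bf Remark.} In the real case, one outer type and one
topological type can contain infinitely many ambient types \cite{BG}.
For isolated singularities of complex hypersurfaces this is impossible.
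The topological type fixes the Milnor number, hence bounds the degree of
determinacy, and hypersurfaces of bounded degree have finitely many
ambient types by Mostowski's theorem \cite{M}. Theorem \ref{main} shows
that this finite number is unbounded.

\medskip

The proof uses two propositions. The first is due to Lenstra (see
\cite{Sc}); we recall the argument to obtain the exact form we need.

\begin{prop}\label{lenstra}
Let $\alpha\in\Qb-\{0,1\}$. There is a polynomial $p\in\Qb[u]$, of degree
at least $7$ and with critical values in $\{0,1\}$, with the following
property. If $\mu\circ p^\sigma=p^{\sigma'}\circ\nu$, where
$\sigma,\sigma'\in\Gal(\Qb/\Q)$ and $\mu,\nu$ are M\"obius
transformations, then $\sigma(\alpha)=\sigma'(\alpha)$.
\end{prop}

\begin{proof}
Let $\kappa\in\Qb[u]$ be a primitive of $u^3(u-1)^2(u-\alpha)$. Belyi's
construction \cite{Be} gives a nonconstant $b\in\Q[u]$ such that
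$p=b\circ\kappa$ has its critical values in $\{0,1\}$. The only totally
ramified point of $p$ is $\infty$, so $\mu$ and $\nu$ are affine. Then
$\kappa^\sigma$ and $\kappa^{\sigma'}\circ\nu$ are right composition
factors of degree $7$ of one polynomial. The seven highest coefficients
of that polynomial determine such a factor up to an affine map on the
left. Hence the two factors have the same critical points, with the same
multiplicities. So $\nu$ fixes $0$ and $1$, and takes $\sigma(\alpha)$ to
$\sigma'(\alpha)$.
\end{proof}

Let $G$ be a finite group acting on a finite set $\mathcal A$ of
\emph{letters}. Let $\partial\colon\mathcal A\to G$ satisfy
$\partial(\gamma\cdot c)=\gamma\,\partial(c)\gamma^{-1}$. Consider the
monoid of words in $\mathcal A$ modulo the \emph{Hurwitz moves}
$$c\,c'=(\partial(c)\cdot c')\,c.$$
A word $c_1\cdots c_l$ is \emph{closed} if
$\partial(c_1)\cdots\partial(c_l)=1$, and \emph{generating} if the
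$\partial(c_i)$ generate $G$. The moves preserve both properties. The
next statement is a variant of the stabilization theorem of Conway and
Parker; observations (a) and (b) in its proof are standard (see the
appendix of \cite{FV}).

\begin{prop}\label{words}
Let $\omega,\omega'$ be closed generating words which have the same
number of letters in each $G$-orbit. Then $\omega^a={\omega'}^a$ for some
$a\geqslant2$.
\end{prop}

\begin{proof}
We may suppose that every orbit occurs in $\omega$. Put $e=|G|$.

(a) A closed word $v$ is central, and $cv=(\partial(c)\cdot v)c$ for each
letter $c$. By moving $v$ past the letters of a generating word $u$, we
obtain $vu=(\gamma\cdot v)u$ for all $\gamma\in G$.

(b) Suppose that a generating word $u$ has more than $e|O|$ letters in
an orbit $O$. Some $c\in O$ occurs at least $e+1$ times. Moving its first
$e$ copies to the front gives $u=c^eu'$, where $u'$ still contains $c$
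and so is generating. The word $c^e$ is closed. By (a), we can replace
$c$ in this identity by any letter of $O$.

Fix a letter $c_O$ in each orbit. By (b), a generating word equals
$\prod_Oc_O^{\,en_O}$ times a word of length at most $e|\mathcal A|$,
where $n_O$ depends only on the number of its letters in $O$. Hence the
number of different elements among $\omega^i{\omega'}^{l-i}$,
$0\leqslant i\leqslant l$, is bounded independently of $l$. For large $l$
two of them coincide. So there are a closed word $v=c_1\cdots c_r$ and
$j\geqslant1$ such that
$$v\omega^j=v{\omega'}^j.$$

Let $M$ be a large multiple of $j$. Applying (b) once for each letter of
$v$, we see that both $\omega^M$ and ${\omega'}^M$ are divisible by
$$c_1^e\cdots c_r^e=v\,c_r^{e-1}\cdots c_1^{e-1};$$
this equality holds because the $c_i^e$ are central. Hence the relation
$v\omega^j=v{\omega'}^j$ remains true when $v$ is replaced by $\omega^M$
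or by ${\omega'}^M$. Therefore
$\omega^{2M}=\omega^M{\omega'}^M={\omega'}^{2M}$.
\end{proof}

These words describe covering types as follows. Given a nodal form $f$,
choose a base point outside $\Sigma_f$, a numbering of the sheets above
it, and arcs from it to the points of $\Sigma_f$, disjoint except at the
base point and taken in cyclic order. To each arc attach the letter
$c=(\gamma,\delta)$. Here $\partial(c)=\gamma$ is the local monodromy
permutation, and $\delta$ is the set of pairs of sheets which meet in a
node above the end of the arc. The monodromy group $G$ acts on letters
by renumbering the sheets. We obtain a closed generating word, and
Hurwitz moves correspond to changes of the system of arcs.

Two forms with equal words have the same covering type. Indeed, an
orientation preserving homeomorphism of $\PP^1$ which matches the arcs
lifts to the normalizations of the curves, and the lift matches the
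pairs of points identified in the nodes.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\iota$ be complex conjugation. It does not fix $\Q^{\rm ab}$, so the
$2n$ automorphisms $\sigma_i,\iota\sigma_i$ are distinct. Choose
$\alpha\in\Qb$ at which they take $2n$ different values. Let $p$ be given
by Proposition \ref{lenstra}, and let $m=\deg p$.

\medskip
\noindent{\tt Construction.} For a polynomial $q$ of degree at most $m$,
put
$$Q(x,U,V)=\prod_{p(u)=U/V}(x-Vq(u)).$$
This is a form of type $(1,m)$ in $x$ and $(U,V)$. Its curve is the image
of $\PP^1$ under the map given by $p$ and the section $q$ of
$p^*\mathcal O(1)$.

For general $q$ the form $Q$ is nodal. Above $0,1,\infty$, the map is
injective and immersive if $q$ avoids finitely many hyperplanes. Above
any other point $p$ is unramified. There, identifying three points of a
fibre, or two points together with their tangents, imposes two
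independent linear conditions on $q$, while the fibre depends on only
one parameter. Thus $C_Q$ is a rational plane curve with $(m-1)(m-2)/2$
nodes.

For a general linear form $L(U,V)$, the form
$$F=Q\cdot(x-L)(x-L-V)(x-L-U)$$
is nodal of type $(1,d)$, where $d=m+3$. It has $3m+3$ more nodes than
$Q$. We choose $q$ and $L$ over $\Qb$.

Let $\Gamma\to\PP^1$ be the Galois covering defined by the splitting
field of $F$. Its group $G$ permutes the roots $x_1,\dots,x_d$. A point
$\zeta\in\Gamma$ above $\Sigma_F$, of ramification index $e$, determines a
letter $(\gamma,\delta)$. The permutation $\gamma$ is induced by the
automorphism which fixes $\zeta$ and multiplies its tangent line by
$\exp(2\pi\sqrt{-1}/e)$. The set $\delta$ consists of the pairs
$\{i,j\}$ of indices fixed by $\gamma$ with $x_i(\zeta)=x_j(\zeta)$. The
points of one fibre give a $G$-orbit of letters, and a word of $F$ has
one letter from each fibre above $\Sigma_F$.

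Since $\sigma_i$ fixes the roots of unity, the point $\zeta^{\sigma_i}$
of $\Gamma^{\sigma_i}$ determines the same letter as $\zeta$. Therefore
the forms $F^{\sigma_i}$ have words $\omega_i$ with the same group $G$ and
the same number of letters in each orbit. We choose two rational points
$b_0,b_\infty\notin\Sigma_F$, and compute these words with arcs which
start at $b_0$ and avoid $b_\infty$. Taking a common multiple in
Proposition \ref{words}, we find $a\geqslant2$ such that
$$\omega_1^a=\dots=\omega_n^a.$$

Let $(U(w):V(w))$ be a map $\PP^1\to\PP^1$ of degree $a$, defined over
$\Q$, which is totally ramified above $b_0$ and $b_\infty$ and unramified
elsewhere. Then
$$f(x,w)=F(x,U(w),V(w))$$
is nodal of type $(a,d)$. Put $X=X(f,\ell^N)$, where $N=2a(d+2)$ and
$\ell$ is a rational linear form without zeros in $\Sigma_f$. Thus
$X^{\sigma_i}=X(f^{\sigma_i},\ell^N)$.

\medskip
\noindent{\tt Proof of (1).} Keep $U(w)$ and $V(w)$ fixed, and let
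$(p,q,L)$ vary, with $p$ any polynomial of degree $m$. The conditions
that $F$ is nodal and that $b_0,b_\infty\notin\Sigma_F$ define a Zariski
open subset of an affine space. This subset is connected and contains
all the conjugates of our triple. On it $f$ is nodal, with
$a\big((m-1)(m-2)/2+3m+3\big)$ nodes. Proposition \ref{top} applies.

\medskip
\noindent{\tt Proof of (2).} The preimage of a system of arcs issuing
from $b_0$ consists of $a$ copies of it, arranged cyclically around the
preimage of $b_0$. So $f^{\sigma_i}$ has the word $\omega_i^a$. Hence all
the $f^{\sigma_i}$ have the same covering type, and Proposition
\ref{outer} applies.

\medskip
\noindent{\tt Proof of (3).} The form $f^{\sigma_i}$ is as in
\eqref{marked}, with $t=U(w)/V(w)$, and it comes from the covering of $S$
defined by $p^{\sigma_i}$. Its factor $P$ is irreducible, because this
covering is connected and $t_*$ is onto. Suppose that $X^{\sigma_i}$ and
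$X^{\sigma_j}$ are ambient equivalent. By Corollary \ref{belyi},
$$\mu\circ p^{\sigma}=p^{\sigma_j}\circ\nu$$
for some M\"obius transformations $\mu,\nu$, where $\sigma$ is $\sigma_i$
or $\iota\sigma_i$. Proposition \ref{lenstra} gives
$\sigma(\alpha)=\sigma_j(\alpha)$. By the choice of $\alpha$, we have
$i=j$.
\end{proof}

\section{Example: Surfaces of Multiplicity Six}

Let $L(y,z)$ be a general quadratic form and let $\ell(y,z)$ be a general
linear form. They may be taken with integer coefficients. Put
\begin{align*}
P&=x^3+9yzx^2-12yz(y^2+2z^2)^2,\\
f&=P\cdot(x-L-y^2-2z^2)(x-L-3yz)(x-L+3yz),\\
f'&=P\cdot(x-L-y^2+2z^2)(x-L-yz)(x-L+yz).
\end{align*}

\begin{teor}
The surfaces $f+\ell^{32}=0$ and $f'+\ell^{32}=0$ have isolated
singularities at $0$. Their germs are topologically equivalent and outer
equivalent, but not ambient equivalent.
\end{teor}

\begin{proof}
Here $a=2$, $d=6$ and $N=32=2a(d+2)$. In the coordinates $\eta=y/z$ and
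$\xi=x/(3yz)$, the curve $C_P$ is given by
$$\xi^3+3\xi^2=4s^2,\qquad s=\frac{\eta^2+2}{3\eta}.$$
It is smooth and totally ramified above $\eta=0,\infty$, hence
irreducible. It has simple ramification above $\eta=\pm1,\pm2$, where
$s=\pm1$. It has two nodes, above $\eta=\pm\sqrt{-2}$, with branches
$\xi=\pm2s/\sqrt3+O(s^2)$. These eight points form $\Sigma_P$.

Number the graphs $x=A_i$ of each form in the order of its factors. They
meet transversally, above the following values of $\eta$:
$$\begin{array}{c|ccc}
 & A_1=A_2 & A_1=A_3 & A_2=A_3\\ \hline
f & 1,\ 2 & -1,\ -2 & 0,\ \infty\\
f' & -1,\ 2 & 1,\ -2 & 0,\ \infty
\end{array}$$
By Bertini's theorem, for general $L$ each graph meets $C_P$
transversally in six points, none of them above $\Sigma_P$. For each
form, the resulting $18$ points have different projections. Indeed,
$C_P$ meets its translate by $A_i-A_j$ in a finite set which does not
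depend on $L$, and a general graph avoids this set. In particular, $f$
and $f'$ are nodal, and the singularities are isolated.

\medskip
\noindent{\tt Topological equivalence.} The nodal forms \eqref{marked}
with this $P$ make up a Zariski open subset of $\C^9$. Each of them has
$2+18+6$ nodes. Proposition \ref{top} applies.

\medskip
\noindent{\tt Outer equivalence.} Let $\psi$ be the cube of a half twist
which exchanges $1$ and $-1$ inside a disc containing no other point of
$\Sigma_P$. The third power of a Hurwitz move fixes every pair of
transpositions of three symbols. So $\psi$ lifts to a homeomorphism of
$C_P$ which is the identity above the complement of the disc. Also,
$\psi$ takes the first row of the table to the second.

Let $C^\circ$ be the part of $C_P$ above $\PP^1-\Sigma_P$. The
$18$-tuples of points with different projections form a connected set,
since it is the complement of a proper analytic subset of
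$(C^\circ)^{18}$. Join the image of the $18$-tuple of $f$ to the
$18$-tuple of $f'$ by a path in this set, the points being grouped by
graphs. The projection of the path extends to an isotopy of $\PP^1$
which is fixed near $\Sigma_P$, and this isotopy lifts to $C_P$. After
changing $\psi$ by the isotopy, its lift to $C_P$ and its lifts to the
three graphs agree at all the intersection points. So $f$ and $f'$ have
the same covering type, and Proposition \ref{outer} applies.

\medskip
\noindent{\tt No ambient equivalence.} For $f$ we have $t=(s+1)/(s-1)$.
The normalization of the cubic $\xi^3+3\xi^2=4s^2$ is ramified only above
$s=\pm1,\infty$. Hence $f$ comes from a covering of $S$. By Corollary
\ref{belyi}, it is enough to show that $f'$ does not.

For $f'$ we have $t'=(s'+1)/(s'-1)$, where $s'=\eta-2/\eta$. This
function is invariant under the involution $j(\eta)=-2/\eta$. The point
$\eta_0=\sqrt{-2}$ is fixed by $j$, and $t'(\eta_0)\in S$. If $f'$ came
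from a covering of $S$, then $j$ would lift to an automorphism of the
normalization of $C_P$ fixing all three points above $\eta_0$.

On the other hand, $s\circ j=-s$. So $(\xi,\eta)\mapsto(\xi,j(\eta))$ is a
lift of $j$. It exchanges the two branches of the node above $\eta_0$ and
fixes the third point of the fibre. The two lifts would differ by a
nontrivial deck transformation which fixes an unramified point. This is
impossible for a connected covering.
\end{proof}

\end{document}
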